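\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\m{\mathfrak m}
\def\Z{\mathbb Z}
\def\D{\mathbf D}
\def\I{\mathbf I}
\def\HH{\mathcal H}
\def\lotimes{\otimes^{\mathbf L}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\edepth}{edepth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An Auslander--Buchsbaum formula for complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

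\begin{abstract}
We study modules with polynomially growing Betti numbers over local rings that need not be complete intersections. The exact depth of a module is the length of a maximal sequence of square-zero matrices acting exactly on it. We prove that complexity and exact depth add up to a constant of the ring. The formula holds in positive residue characteristic over Koszul, monomial and generalized Golod rings, and more generally whenever the homotopy Lie algebra has no odd element of square zero in high degrees. Consequently the finite complexities over such a ring form an interval, and each is attained by a tensor product of periodic modules, with eventually constant ideals of minors. In characteristic zero the formula is false: we construct a Koszul algebra that has a module with constant Betti numbers but no nonzero periodic module.
\end{abstract}
\maketitle

\section{Introduction}

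Periodicity is the basic regularity phenomenon for infinite free resolutions. Over a hypersurface every minimal resolution becomes $2$-periodic \cite{Eis}. Over a complete intersection the Betti numbers of a module $M$ grow like $n^{d-1}$, and the \emph{complexity} $d=\cx M$ can be computed by testing $M$ against the periodic complexes that come from hypersurfaces; this is the theory of support varieties \cite{AB}. Brown--Dao--Sridhar \cite{BDS} showed that periodicity also appears in the ideals of minors of resolutions over complete intersections and Golod rings, and further rings were treated in \cite{CDD}.

Over a general local ring, an individual module of finite complexity need not follow these patterns. A bounded resolution can fail to be periodic \cite{GP}, and so can its ideals of entries \cite[\S5]{BDS}. Betti numbers need not even be eventually nondecreasing \cite{TP}. The existing positive theories, such as those of complete intersection dimension \cite{AGP} and reducible complexity \cite{Ber}, assume that a deformation or a supply of cohomology operators is given. We ask instead what follows from slow growth alone.

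\begin{question}\label{q:main}
Is polynomial growth of a minimal free resolution always accounted for by periodic complexes? In particular, if a local ring has a module of complexity $d$, does it have modules of every smaller complexity?
\end{question}

Our answer is modeled on the theory of regular sequences. Let $(R,\m,k)$ be a local ring and $N$ a nonzero module. A $\nu\times\nu$ matrix $D$, with $\nu\ge1$, entries in $\m$ and $D^2=0$, is \emph{exact on $N$} if its kernel and its image on $N^\nu$ agree. We then put $N/D=N^\nu/DN^\nu$. A sequence $D_1,\dots,D_j$ is \emph{$N$-exact} if each $D_i$ is exact on $N/(D_1,\dots,D_{i-1})$, and the \emph{exact depth} $\edepth N$ is the supremum of the lengths of such sequences. For example, $\edepth R>0$ precisely when $R$ has a nonzero periodic module.

We call $R$ \emph{virtually torsion-free} if its homotopy Lie algebra, with scalars extended to $\bar k$, has no nonzero odd element of square zero in high degrees (Definition~\ref{def:vtf}). Koszul rings, monomial rings and generalized Golod rings have this property, and it passes along Golod homomorphisms (Proposition~\ref{prop:examples}). Our main result is the following.

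\begin{thm}[see Theorem~\ref{thm:main}]\label{intro1}
Let $R$ be a virtually torsion-free local ring whose residue field has positive characteristic.
\begin{enumerate}
\item For each module $N\ne0$, all maximal $N$-exact sequences have the same finite length.
\item If the Betti numbers of a module $M\neq0$ grow subexponentially, then
\[
\cx M+\edepth M=\edepth R.
\]
\end{enumerate}
\end{thm}

No deformation of $R$ and no operator on the resolution of $M$ is assumed. For a complete intersection, $\edepth R$ is the codimension (take $M=k$), and so $\edepth M$ is the codimension of the support variety of $M$. In general, the theorem determines all the polynomial growth rates that occur over $R$. It also shows that each of them has a model with a very regular resolution.

\begin{cor}[see Corollary~\ref{cor:models}]\label{intro2}
Let $R$ be as in Theorem~\ref{intro1}, and set $c=\edepth R$. The finite complexities of $R$-modules are exactly $0,1,\dots,c$. There are Tor-independent modules $P_1,\dots,P_c$, each isomorphic to its own first syzygy, such that $P_1\otimes\dots\otimes P_d$ has complexity $d$. For $d\ge2$, the ideal of $r\times r$ minors of the $n^{\rm th}$ differential in the minimal resolution of this module is the $r^{\rm th}$ power of a fixed ideal as soon as $n\ge 2r-1$.
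\end{cor}

The assumption on the characteristic cannot be removed.

\begin{thm}[see Theorem~\ref{thm:counter}]\label{intro3}
Over any field of characteristic zero there is a Koszul algebra with Hilbert series $1+9t+8t^2$ that has a module with constant Betti numbers $2$, but has no nonzero periodic module.
\end{thm}

Eisenbud conjectured in \cite{Eis} that bounded resolutions are eventually periodic, and Gasharov--Peeva \cite{GP} found modules for which this fails. Theorem~\ref{intro3} shows that a ring with a bounded infinite resolution need not have any periodic resolution at all.

The proof of Theorem~\ref{intro1} rests on an integrality theorem that is valid in every characteristic (Theorem~\ref{thm:int}). Let $K$ be the Koszul complex of $R$, and let $b(N)$ be the infimum of $\ell H(K\otimes W\otimes N)/\rank W$ over all finite minimal complexes $W$. We show that $b(N)$ is a rational number with bounded denominator, and that it is computed by a finite stage of the acyclic closure of $k$. Truncating a slowly growing resolution gives complexes for which the ratio is small, and integrality turns ``small'' into ``zero''. In characteristic $p$, high powers of the derivations of the acyclic closure commute, and we use them to cut out an exact matrix.

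Theorem~\ref{intro1} also implies, over the rings it covers, that subexponential growth is polynomial. Lyle \cite{Lyl} has announced solutions of Avramov's problems on complexity and curvature, and we claim no priority for that consequence. We leave the following questions open.

\begin{question}
Does Theorem~\ref{intro1} hold for every local ring of positive residue characteristic? In characteristic zero, can a ring have a module of complexity $2$ and none of complexity $1$?
\end{question}

The paper is arranged as follows. In \S\ref{sec:b} we introduce exact matrices and the invariant $b(N)$. The integrality theorem is proved in \S\ref{sec:int}, and Theorem~\ref{intro1} in \S\ref{sec:p}. We construct the ring of Theorem~\ref{intro3} in \S\ref{sec:zero}, and \S\ref{sec:app} contains Corollary~\ref{intro2} and an application to the vanishing of Tor.

\section*{Notation and Conventions}
\begin{enumerate}
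\item Throughout, $(R,\m,k)$ is a commutative Noetherian local ring of embedding dimension $e$, and $K$ is the Koszul complex on a minimal generating set of $\m$. Modules over $R$ are finitely generated, $\ell$ denotes length, and unadorned tensor products are over $R$.
\item A \emph{minimal complex} is a complex $Y$ of finite free modules with $Y_n=0$ for $n<0$ and $dY\subseteq\m Y$. We put $P_Y(t)=\sum\rank(Y_n)t^n$. If a complex $Z$ has homology modules of finite length, we put $h_n(Z)=\ell H_n(Z)$ and $h_Z(t)=\sum h_n(Z)t^n$. Filtering $Y$ by brutal truncations gives the coefficientwise inequality $h_{Y\otimes Z}\preccurlyeq P_Y\,h_Z$, which we use without comment.
\item A sequence $(a_n)$ of nonnegative integers has \emph{order at most $d$} if $a_n=O(n^{d-1})$; for $d=0$ this says that it is eventually zero. It grows \emph{subexponentially} if $\limsup a_n^{1/n}\le1$. The complexity $\cx M$ is the least order of the Betti sequence of $M$.
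\item $\I^r_n(M)$ is the ideal of $r\times r$ minors of the $n^{\rm th}$ differential in the minimal free resolution of $M$.
\end{enumerate}

\section{Exact matrices and normalized homology}\label{sec:b}

\subsection{Past results}
Square-zero matrices were studied as differential modules by Avramov--Buchweitz--Iyengar \cite{ABI}. Those that are exact on $R$ generalize both matrix factorizations and the exact zero-divisors of Henriques--\c Sega \cite{HS}. Altmann and Sather-Wagstaff \cite{AS}, following Gerko, bound the size of a Tor-independent family of modules; here we construct such families. Comparisons of Betti numbers with the homology of truncations, as in Lemma~\ref{lem:window}, also play a central role in \cite{Lyl}.

Our strategy is borrowed from the theory of $L^2$-Betti numbers. The invariant $b(N)$ is an analogue of a total $L^2$-Betti number, Theorem~\ref{thm:int} is an analogue of the Atiyah conjecture combined with L\"uck approximation \cite{Luc}, and Proposition~\ref{prop:matrix} is in the spirit of Kielak's virtual fibring theorem \cite{Kie}. The degeneration in \S\ref{sec:int} was suggested by the Cohn--Lichtman embedding of enveloping algebras in division rings \cite{Coh,Lic}, and the torsion condition comes from B{\o}gvad \cite{Bog} and Aubry--Lemaire \cite{AL}. None of these results is used in the proofs.

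\subsection{Definitions}
For a $\nu\times\nu$ matrix $D$ over $\m$ with $D^2=0$, let $T(D)$ be the minimal complex $R^\nu\xleftarrow{D}R^\nu\xleftarrow{D}\cdots$. For $\D=(D_1,\dots,D_j)$ put $T(\D)=T(D_1)\otimes\dots\otimes T(D_j)$. Its rank series is a positive multiple of $(1-t)^{-j}$, so its ranks have least order $j$. If $\D$ is $N$-exact, induction on $j$ gives a quasi-isomorphism
\begin{equation}\label{eq:T}
T(\D)\otimes N\simeq N/\D,
\end{equation}
and $N/\D\neq0$ by Nakayama's lemma. An $N$-exact sequence is \emph{maximal} if no matrix is exact on $N/\D$.

\begin{lem}\label{lem:finite}
For $N\neq0$, the lengths of $N$-exact sequences are bounded.
\end{lem}

\begin{proof}
If $D$ is exact on $N$, then $N/D\cong DN^\nu\subseteq\m N^\nu$, and there is an exact sequence $0\to N/D\to N^\nu\to N/D\to0$. If $x\in\m$ is regular on $N$, it is therefore regular on $N/D$, and $D$ is exact on $N/xN$ by the long exact homology sequence. Thus every $N$-exact sequence is $N/xN$-exact, and we may assume that $N$ has depth zero. If $\D$ is $N$-exact of length $j$, then by induction $N/\D$ has depth zero and embeds in a direct sum of copies of $\m^jN$. So $\m^jN$ meets the socle of $N$. This is impossible for large $j$ by Krull's intersection theorem.
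\end{proof}

\begin{dfn}
The \emph{normalized homology} of a module $N$ is
\[
b(N)=\inf_W\frac{\ell H(K\otimes W\otimes N)}{\rank W},
\]
where $W$ runs over the nonzero bounded minimal complexes and $\rank W=P_W(1)$.
\end{dfn}

\subsection{Ranks and homology}
\begin{lem}\label{lem:window}
Let $Y$ be a minimal complex whose ranks $y_i$ grow subexponentially. Put $\eta=\ell H(K\otimes N)$ and $h_i=h_i(K\otimes Y\otimes N)$. For $n\ge0$ and $0<\lambda<1$ we have
\[
\bigl(b(N)-\eta(1-\lambda^{e+1})\bigr)\sum_iy_i\lambda^{|i-n|}\le\sum_ih_i\lambda^{|i-n|}.
\]
\end{lem}

\begin{proof}
For $w\ge0$, let $W$ be the brutal truncation of $Y$ to degrees $n-w,\dots,n+w$. The complexes $K\otimes W\otimes N$ and $K\otimes Y\otimes N$ have the same homology in degrees $i$ with $n-w+e<i<n+w$. In the other degrees we use the bound $h_i(K\otimes W\otimes N)\le\sum_j\rank(W_j)h_{i-j}(K\otimes N)$, to which only indices $j$ with $w-e\le|j-n|\le w$ contribute. Hence
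\[
b(N)\sum_{|i-n|\le w}y_i\le\sum_{|i-n|\le w}h_i+\eta\sum_{w-e\le|i-n|\le w}y_i.
\]
Multiply by $(1-\lambda)\lambda^w$ and sum over $w\geq 0$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $Y\neq0$ be a minimal complex whose ranks grow subexponentially.
\begin{enumerate}
\item We have $b(N)\le\liminf_{t\to1^-}h_{K\otimes Y\otimes N}(t)/P_Y(t)$.
\item If some matrix is exact on $N$, then $b(N)=0$.
\item If $b(N)>0$ and the sequence $h_n(K\otimes Y\otimes N)$ has order at most $d$, then so do the ranks of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take $n=0$ in Lemma~\ref{lem:window}. For (2), apply (1) to $Y=T(D)$. For (3), fix $\lambda$ with $\eta(1-\lambda^{e+1})\le b(N)/2$. Then $b(N)y_n\le2\sum_ih_i\lambda^{|i-n|}=O(n^{d-1})$.
\end{proof}

\section{Integrality of normalized homology}\label{sec:int}

\subsection{Torsion in the homotopy Lie algebra}
Let $A=R\langle X\rangle$ be the acyclic closure of $k$ \cite[\S6.3]{Avr}. It is a dg algebra resolution of $k$, with exterior variables in odd degrees and divided power variables in positive even degrees, finitely many in each degree. The subalgebra $A^l=R\langle X_{\le l}\rangle$, for $l\ge1$, satisfies $H_0(A^l)=k$ and $H_i(A^l)=0$ for $0<i<l$, and $A^1=K$.

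By a \emph{derivation} we mean an $R$-linear graded derivation $\delta$ with $\delta(y^{(i)})=\delta(y)y^{(i-1)}$ for all even variables $y$. Derivations are determined by their values on $X$. They are closed under graded commutators, and the square of an odd derivation is a derivation. We use the following facts \cite[Theorems 6.3.5 and 10.2.1]{Avr}.
\begin{itemize}
\item[(A1)] $dA\subseteq\m A$.
\item[(A2)] For each $x\in X$ there is a derivation $\vartheta_x$ that lowers degree by $|x|$, commutes with $d$ in the graded sense, sends $x$ to $1$, and kills every other variable of degree at most $|x|$. The classes $\theta_x\in\Ext_R^{|x|}(k,k)$ form a basis of a graded Lie algebra $\pi(R)$, whose enveloping algebra is $\Ext_R(k,k)$.
\end{itemize}
For degree reasons, $\vartheta_x$ preserves each $A^l$, vanishes on $A^l$ if $|x|>l$, and is $K$-linear if $|x|\ge2$.

\begin{dfn}\label{def:vtf}
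The ring $R$ is \emph{virtually torsion-free} if there is an integer $i_0\ge2$ such that $\xi^2\ne0$ in $\bar k\otimes_k\Ext_R(k,k)$ for every odd $i\ge i_0$ and every nonzero $\xi\in\bar k\otimes_k\pi^i(R)$. We then let $s$ be the number of odd variables $x$ with $1<|x|<i_0$.
\end{dfn}

\begin{prop}\label{prop:examples}
The ring $R$ is virtually torsion-free in each of the following cases.
\begin{enumerate}
\item $R$ is Koszul, that is, $\gr_\m R$ is a Koszul algebra. Here one can take $s=0$.
\item $R$ is generalized Golod \cite{Avr94}, that is, $\pi^{>n}(R)$ is a free Lie algebra for some $n$.
\item There is a surjective Golod homomorphism $Q\to R$ with $Q$ virtually torsion-free.
\item $R$ is the localization at the irrelevant ideal of a polynomial ring over $k$ modulo a monomial ideal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The subalgebra of $\Ext_R(k,k)$ generated in degree one is the quadratic dual of $\gr_\m R$ \cite{Lof}. The Betti numbers of $k$ over $R$ are at most those over $\gr_\m R$, so this subalgebra is everything. Extend scalars to $\bar k$, and write $S=\gr_\m R$, $U=S^!$ and $U'=U(\pi^{\ge2})$. By the Poincar\'e--Birkhoff--Witt theorem, Priddy's resolution $U\otimes_kS^*$ of $k$ is free over $U'$. Applying $k\otimes_{U'}-$ to it gives $\bigwedge(S_1^*)\otimes_kS^*$, the graded dual of the Koszul complex of $S$, whose homology is finite-dimensional. So $k$ has finite projective dimension over $U'$. If $\xi\in\pi^{\geq2}$ were odd and nonzero with $\xi^2=0$, then $U'$ would be free over $k[\xi]/(\xi^2)$, over which $k$ has infinite projective dimension.

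(2) The enveloping algebra of a free Lie algebra is a tensor algebra, and so is a domain over $\bar k$.

(3) The kernel of $\pi(R)\to\pi(Q)$ is a free Lie algebra \cite{Avr86}. An odd element of square zero and high degree lies in this kernel, and we conclude as in (2).

(4) Polarization does not change $\pi^{\ge2}$. A squarefree monomial ring is reached from a regular ring by a finite chain of Golod homomorphisms \cite{Bac}, so (3) applies.
\end{proof}

Case (2) includes complete intersections and Golod rings, and also all rings of codepth at most three \cite{AKM}.

\subsection{A Clifford algebra}
Put $L=\pi^{\ge2}(R)$. Squaring in $\Ext_R(k,k)$ is a quadratic map $q\colon L^{\rm odd}\to L^{\rm even}$. Given graded subspaces $O\subseteq L^{\rm odd}$ and $E\subseteq L^{\rm even}$ with $q(O)\subseteq E$, let $C(O,E)$ be the Clifford algebra of $q$ over the polynomial ring $\Sym E$. Thus $E$ is central, $\xi^2=q(\xi)$ for $\xi\in O$, and the ordered squarefree monomials in a basis of $O$ form a basis over $\Sym E$. Set
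\[
C=C(L^{\rm odd},L^{\rm even}),\qquad C_n=C(L^{{\rm odd},\le n},L^{{\rm even},\le2n}),\qquad C^l=C/(L^{>l}).
\]
Each $C_n$ is Noetherian, and $C=\bigcup_nC_n$. The algebra $C^l$ is the Clifford algebra of the quadratic map induced on $L/L^{>l}$. The monomial bases show that $C$ is free over $C_n$, and that $C^l$ is free over $C_n$ when $l\ge2n$. The Hilbert series of $C^l$ is
\[
g_l(t)=\prod_{\substack{2\le|x|\le l\\ |x|\text{ odd}}}(1+t^{|x|})\prod_{\substack{2\le|x|\le l\\ |x|\text{ even}}}(1-t^{|x|})^{-1},
\]
and $P_{A^l}(t)=(1+t)^eg_l(t)$. The next lemma is the only place where Definition~\ref{def:vtf} is used.

\begin{lem}\label{lem:rank}
Assume that $R$ is virtually torsion-free, and let $V$ be a finitely generated graded right $C_n$-module. There is $v\in2^{-s}\Z$ such that, for all $l\ge2n$, the Hilbert series of $V\otimes_{C_n}C^l$ divided by $g_l(t)$ tends to $v$ as $t\to1^-$.
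\end{lem}

\begin{proof}
Let $O$ be the part of $L^{\rm odd}$ in degrees between $i_0$ and $n$, let $E=L^{{\rm even},\le2n}$, and put $C'=C(O,E)$. We claim that $k$ has finite projective dimension over $C'$. To see this we may assume $k=\bar k$. Looking at the component of highest degree shows that $q(\xi)\neq0$ for all $0\ne\xi\in O$. Hence there are $\dim O$ linear forms on $E$ whose composites with $q$ form a regular sequence in $\Sym O^*$. Let $B$ be the Artinian complete intersection of quadrics that they define, and let $E'\subseteq E$ be their common kernel. A basis of $E'$ is a central regular sequence in $C'$, and $C'/E'C'$ is the quadratic dual of $B$ \cite{Sjo}. As $B$ is Koszul and finite-dimensional, $k$ has finite projective dimension over $C'/E'C'$, and therefore over $C'$.

Thus $V$ has a finite graded free resolution over $C'$. Writing $H$ for Hilbert series, $H_V/H_{C'}$ is a Laurent polynomial with integer coefficients. The quotient in the statement is $H_V/H_{C_n}$, and $H_{C_n}/H_{C'}$ is a product of at most $s$ factors $1+t^{|x|}$.
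\end{proof}

Give $A$ a second grading, by \emph{weight}: elements of $R$ have weight $0$, odd variables have weight $1$, and $y^{(i)}$ has weight $2i$. Weights are nonnegative and congruent to degrees modulo $2$. Evaluating on variables, we see that every derivation decomposes as
\begin{equation}\label{eq:components}
\delta=\sum_{j\ge0}\delta_j,\qquad\text{where $\delta_j$ changes weight by }
\begin{cases}2j-1&\text{if $\delta$ is odd},\\ 2j-2&\text{if $\delta$ is even}.\end{cases}
\end{equation}

Let $\Gamma=A\otimes_Kk=k\langle X_{\ge2}\rangle$ and $\Gamma^l=A^l\otimes_Kk$. By (A1) these have zero differential, and $\Ext_R(k,k)$ acts on $A\otimes k$. The Lie algebra $L$ preserves the ideal generated by $X_1$, so it acts on $\Gamma$ by derivations. For homogeneous $\xi\in L$, let $\sigma(\xi)$ be the component $\delta_0$ of the derivation $\delta$ by which $\xi$ acts. We write $(-)^\vee$ for the graded $k$-dual.

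\begin{lem}\label{lem:free}
The operators $\sigma(\xi)$ define an action of $C$ on $\Gamma$. As right modules, $\Gamma^\vee\cong C$ and $(\Gamma^l)^\vee\cong C^l$, and restriction is the projection $C\to C^l$.
\end{lem}

\begin{proof}
For odd $\xi,\xi'$, take the components lowering weight by $2$ in the relations of $L$. This gives $\sigma(\xi)^2=\sigma(\xi^2)$ and $[\sigma(\xi),\sigma(\xi')]=\sigma([\xi,\xi'])$. If $\xi$ is even, then $[\sigma(\xi),\sigma(\xi')]$ is a derivation lowering weight by at least $3$, so it vanishes. Thus $C$ acts.

By (A2), $\sigma(\theta_y)=\partial/\partial y$ for even $y$. For odd $x$ we have $\sigma(\theta_x)=\partial/\partial x+\omega_x$, where the derivation $\omega_x$ kills the odd variables and sends each even variable to a linear form in the odd ones. Let $\epsilon\colon\Gamma\to k$ be the augmentation. For a monomial $\mu=x_1\cdots x_r\prod y^{(a_y)}$, the functional $\epsilon\circ\sigma(\theta_{x_1}\cdots\theta_{x_r}\prod\theta_y^{a_y})$ is $\pm\mu^*$ plus a combination of duals of monomials with larger total exponent in the even variables. So $\epsilon$ freely generates $\Gamma^\vee$. The same argument applies to $\Gamma^l$.
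\end{proof}

\subsection{Degenerating the acyclic closure}
Let $\hbar$ be a variable of degree zero. Suppose that a complex $Z$ has a weight grading, with weights congruent to degrees modulo $2$, and that its differential is a sum $\sum_{j\ge0}d_j$ in which $d_j$ changes weight by $2j-1$. Let $Z_\hbar$ be $Z[\hbar]$ with the differential $\sum\hbar^jd_j$. This construction commutes with tensor products. A chain map $\sum_{j\ge0}\phi_j$, where $\phi_j$ raises weight by $2j$, functorially induces a chain map $\sum\hbar^j\phi_j$. Multiplying elements of degree $n$ and weight $w$ by $\hbar^{(w-n)/2}$ gives an isomorphism
\begin{equation}\label{eq:generic}
Z[\hbar^{\pm1}]\cong Z_\hbar[\hbar^{-1}].
\end{equation}

By \eqref{eq:components} we obtain dg algebras $A^l_\hbar\subseteq A_\hbar$, which are semifree over $K_\hbar=K[\hbar]$. The construction also applies to a bounded minimal complex $W$, if we give $W_i$ weight $0$ for even $i$ and weight $1$ for odd $i$.

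\begin{lem}\label{lem:trivial}
Let $W$ be a minimal complex concentrated in degrees at most $l$, and let $W^0$ be $W$ with zero differential. Then $A^l_\hbar\otimes_{R[\hbar]}W_\hbar\cong A^l_\hbar\otimes W^0$ as complexes of $R[\hbar]$-modules.
\end{lem}

\begin{proof}
The kernel $I$ of $A^l\to k$ has $H_i(I)=0$ for $i<l$, and hence $H_i(I\otimes W)=0$ for $i<l$. So the image in $k\otimes W$ of each basis element $w$ of $W$ lifts to a cycle of $A^l\otimes W$. These cycles define an $A^l$-linear chain map $\phi\colon A^l\otimes W^0\to A^l\otimes W$. It is block triangular with respect to the degree in $W$, and its diagonal blocks are matrices over $R$ congruent to the identity modulo $\m$. So $\phi$ is an isomorphism. Each $w$ has the least nonnegative weight of its parity, so neither $\phi$ nor $\phi^{-1}$ lowers weight. They therefore induce the required isomorphism.
\end{proof}

For a module $N$ and $a\gg0$, the dg $K$-submodule $\bigoplus_i\m^{a-i}(K_i\otimes N)$ of $K\otimes N$ is acyclic \cite[Lemma 4.1.6]{Avr}. We fix such an $a$ and denote the quotient by $\overline{K\otimes N}$. It has finite length and is quasi-isomorphic to $K\otimes N$.

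\begin{lem}\label{lem:pages}
Assume that $R$ is virtually torsion-free, and put $Z^l=A^l_\hbar\otimes N$. For each $\kappa\ge0$ there is $u(\kappa)\in2^{-s}\Z$ such that
\[
\lim_{t\to1^-}h_{Z^l/\hbar^\kappa Z^l}(t)/g_l(t)=u(\kappa)\qquad\text{for all }l\gg0.
\]
\end{lem}

\begin{proof}
The dg $K[\hbar]$-module $G=\overline{K\otimes N}[\hbar]/(\hbar^\kappa)$ has a finite filtration by dg submodules whose quotients are shifts of $k$. The complex $Z^l/\hbar^\kappa Z^l$ is quasi-isomorphic to $A^l_\hbar\otimes_{K[\hbar]}G$, which inherits a finite filtration whose quotients are shifts of $\Gamma^l$. Let $E^r(l)$ be the spectral sequence of this filtration, and let $E^r$ be the one obtained with $A_\hbar$ in place of $A^l_\hbar$. Both stabilize at a page that depends only on $G$.

For $|x|\ge2$, the derivation $\sum_j\hbar^j(\vartheta_x)_j$ is $K[\hbar]$-linear, commutes with the differential of $A_\hbar$ in the graded sense, and induces $\sigma(\theta_x)$ on $\Gamma$. It therefore acts on both spectral sequences, compatibly with the map $E^r(l)\to E^r$. Every page is a subquotient of the first one. So $(E^r)^\vee$ is a right $C$-module and $E^r(l)^\vee$ is a right $C^l$-module. The differentials become $C$-linear after we multiply them by $(-1)^i$ in total degree $i$.

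We claim that for each $r$ there is a finitely generated graded module $V$ over some $C_n$ such that, for all $l\gg0$, the map $(E^r)^\vee\to E^r(l)^\vee$ is isomorphic to
\[
V\otimes_{C_n}C\longrightarrow V\otimes_{C_n}C^l.
\]
On the first page this is Lemma~\ref{lem:free}. Assume it for $r$. Since $V$ is finitely presented, we may enlarge $n$ so that the differential of $(E^r)^\vee$ is $\partial\otimes1$, for an endomorphism $\partial$ of $V$ with $\partial^2=0$. The displayed map is surjective, so the differential of $E^r(l)^\vee$ is also $\partial\otimes1$. As $C$ and $C^l$ are free over $C_n$ for $l\ge2n$, the claim holds for $r+1$ with the module $\ker\partial/\operatorname{im}\partial$. Now apply Lemma~\ref{lem:rank} to the last page.
\end{proof}

\subsection{The integrality theorem}
\begin{thm}\label{thm:int}
Let $R$ be a virtually torsion-free local ring, of any characteristic, and let $N$ be a module. Then $b(N)\in2^{-s}\Z$, and
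\[
b(N)=\lim_{t\to1^-}h_{A^l\otimes N}(t)/g_l(t)\qquad\text{for all }l\gg0.
\]
In particular, $b$ is additive on direct sums, and it is an integer if $R$ is Koszul.
\end{thm}

\begin{proof}
Let $Z$ be a complex of $R[\hbar]$-modules on which $\hbar$ is injective, and whose homology modules are finitely generated over $k[\hbar]$. Then
\begin{equation}\label{eq:smith}
h_n(Z/\hbar^\kappa Z)=\kappa\rank_{k[\hbar]}H_n(Z)+\sum_a\min(\kappa,a),
\end{equation}
where $\hbar^a$ runs over the elementary divisors of $H_n(Z)$ and $H_{n-1}(Z)$ that are powers of $\hbar$. This applies to $Z^l$, since $\m$ annihilates the homology of any dg $K$-module. By \eqref{eq:generic}, the rank of $H_n(Z^l)$ is $h_n(A^l\otimes N)$.

The right side of \eqref{eq:smith} is concave in $\kappa$, and its increments are at least the rank. By Lemma~\ref{lem:pages}, the differences $u(\kappa+1)-u(\kappa)$ thus form a nonincreasing sequence of nonnegative elements of $2^{-s}\Z$. They are eventually equal to a constant $\beta$, and $u(\kappa)\ge\kappa\beta$ for all $\kappa$. Fixing one $\kappa$ at which the difference is $\beta$, we obtain
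\begin{equation}\label{eq:upper}
\limsup_{t\to1^-}h_{A^l\otimes N}(t)/g_l(t)\le\beta\qquad\text{for }l\gg0.
\end{equation}

Next we show that $\beta\le b(N)$. Let $W\ne0$ be a bounded minimal complex, and put $Z=K\otimes W_\hbar\otimes N$. Filter $A^l_\hbar$ by the degree in the variables $X_{\ge2}$; the quotients are sums of shifts of $K[\hbar]$, counted by $g_l(t)$. Together with Lemma~\ref{lem:trivial}, this gives for large $l$
\[
P_W(t)\,h_{Z^l/\hbar^\kappa Z^l}(t)\preccurlyeq g_l(t)\,h_{Z/\hbar^\kappa Z}(t).
\]
Divide by $g_l(t)$ and let $t\to1^-$. Using \eqref{eq:generic} and \eqref{eq:smith} for $Z$, we find
\[
\kappa\beta\rank W\le u(\kappa)\rank W\le\ell H(Z/\hbar^\kappa Z)\le\kappa\,\ell H(K\otimes W\otimes N)+c_W,
\]
where $c_W$ does not depend on $\kappa$. Letting $\kappa\to\infty$ gives $\beta\le b(N)$.

Finally, $P_{A^l}=(1+t)^eg_l$ and $h_{K\otimes A^l\otimes N}\preccurlyeq(1+t)^eh_{A^l\otimes N}$. Proposition~\ref{prop:compare}(1) with $Y=A^l$ therefore gives $b(N)\le\liminf h_{A^l\otimes N}(t)/g_l(t)$. With \eqref{eq:upper}, this proves the theorem.
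\end{proof}

\section{The formula in positive characteristic}\label{sec:p}

\subsection{Constructing exact matrices}
\begin{prop}\label{prop:matrix}
Assume that $k$ has characteristic $p>0$, and let $N\ne0$. If $h_{A^l\otimes N}(t)/g_l(t)\to0$ as $t\to1^-$ for some $l$, then some matrix is exact on $N$.
\end{prop}

\begin{proof}
Put $\bar A=A^l\otimes_K\overline K$. The map $A^l\to\bar A$ is a quasi-isomorphism, and $\bar A$ is annihilated by some power $p^a$. Let $y_1,\dots,y_n$ be the even variables of $A^l$, and write $\vartheta_i=\vartheta_{y_i}$. For a power $m$ of $p$ we have
\[
\vartheta_i^m\vartheta_{i'}=\sum_{j=0}^m\binom mj\operatorname{ad}(\vartheta_i)^j(\vartheta_{i'})\,\vartheta_i^{m-j}.
\]
For $j\ge l$, the derivation $\operatorname{ad}(\vartheta_i)^j(\vartheta_{i'})$ lowers degree by more than $l$, so it vanishes on $A^l$. For $0<j<l$, the binomial coefficient is divisible by $p^a$ once $m$ is large. Fix such an $m$. The chain maps $z_i=\vartheta_i^m$ then commute on $\bar A$, which becomes a complex of modules over $R[z]=R[z_1,\dots,z_n]$.

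The dual $(\Gamma^l)^\vee$ is a finite free $k[z]$-module. Indeed, filter it by weight. On the associated graded space, $z_i$ acts as $\sigma(\theta_{y_i})^m$. By Lemma~\ref{lem:free}, that space is $C^l$, which is finite and free over $k[\theta_{y_1}^m,\dots,\theta_{y_n}^m]$.

For a complex $Z$ of $R[z]$-modules with homology of finite length in each degree, let $\HH(Z)$ be the graded Matlis dual of $H(Z)$. We record two facts.
\begin{itemize}
\item[(a)] $\HH(\bar A\lotimes k)=(A^l\otimes k)^\vee$ is a nonzero finite free $k[z]$-module, because $A^l\otimes k$ has a finite filtration by shifts of $\Gamma^l$.
\item[(b)] $\HH(\bar A\lotimes N)$ is a finitely generated $k[z]$-module. Indeed, it is the dual of the homology of $A^l\otimes_K\overline{K\otimes N}$. This homology is killed by $\m$, and the complex has a finite filtration by shifts of $\Gamma^l$ that is stable under the $z_i$.
\end{itemize}

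The module in (b) is nonzero, and its Hilbert series is $h_{A^l\otimes N}(t)$. Since $g_l$ has a pole of order $n$ at $t=1$, the hypothesis says that this module has Krull dimension less than $n$. So $n\geq1$, and we can choose a homogeneous system of parameters $f_1,\dots,f_n$ of $k[z]$ such that $f_n$ annihilates it. Lift the $f_i$ to homogeneous elements of $R[z]$. Let $P$ be the iterated mapping cone of $f_1,\dots,f_{n-1}$ acting on $\bar A$.

If $Z'$ is the cone of $f$ acting on $Z$, then up to shifts $\HH(Z')$ is an extension of $(0:_{\HH(Z)}f)$ by $\HH(Z)/f\HH(Z)$. By (b), the $R[z]$-module $\HH(P\lotimes N)$ is therefore finitely generated and killed by powers of $\m,f_1,\dots,f_n$. Thus $P\lotimes N$ has bounded homology. By (a), the module $\HH(P\lotimes k)$ is nonzero, and $f_n$ acts on it injectively with finite-dimensional cokernel.

Let $F$ be the minimal free resolution of $P$. Lift $f_n$ to a chain map $\chi\colon F\to F$, which lowers degree by a positive even integer $\delta$. By the previous paragraph and Nakayama's lemma, $\chi\colon F_i\to F_{i-\delta}$ is an isomorphism for $i\gg0$, and $F_i\ne0$ for infinitely many $i$. Moreover $H_i(F\otimes N)=0$ for $i\gg0$. Fix a large $i$ and identify $F_i$ with $F_{i+\delta}$ by $\chi$. The differential of $F$ becomes a square-zero endomorphism of $F_{i+1}\oplus\dots\oplus F_{i+\delta}\neq0$. It has entries in $\m$ and is exact on $N$.
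\end{proof}

\begin{cor}\label{cor:key}
Let $R$ be virtually torsion-free, with $k$ of positive characteristic.
\begin{enumerate}
\item Some matrix is exact on a module $N\ne0$ if and only if $b(N)=0$.
\item If each of finitely many nonzero modules admits an exact matrix, then a single matrix is exact on all of them.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) combines Proposition~\ref{prop:compare}(2), Theorem~\ref{thm:int} and Proposition~\ref{prop:matrix}. For (2), apply (1) to the direct sum, using that $b$ is additive.
\end{proof}

\subsection{Proof of the formula}
\begin{thm}\label{thm:main}
Let $R$ be a virtually torsion-free local ring whose residue field has positive characteristic, and let $M$ and $N$ be nonzero modules.
\begin{enumerate}
\item Every maximal $N$-exact sequence has length $\edepth N<\infty$.
\item Let $Y$ be a minimal complex whose ranks grow subexponentially. If $h_n(K\otimes Y\otimes N)$ has order at most $i$, then the ranks of $Y$ have order at most $i+\edepth N$.
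\item If the Betti numbers of $M$ grow subexponentially, then $\cx M+\edepth M=\edepth R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:finite}, every $N$-exact sequence extends to a maximal one. Let $\D$ be maximal, of length $j$. Then $b(N/\D)>0$ by Corollary~\ref{cor:key}(1). For $Y$ as in (2), the quasi-isomorphism \eqref{eq:T} gives
\[
K\otimes Y\otimes N/\D\simeq(K\otimes Y\otimes N)\otimes T(\D),
\]
and the homology of this complex has order at most $i+j$. By Proposition~\ref{prop:compare}(3), so do the ranks of $Y$. If $\D'$ is any $N$-exact sequence, we may take $Y=T(\D')$ and $i=0$, and we conclude that $\D'$ has length at most $j$. This proves (1) and (2).

We turn to (3). Put $c=\edepth R$ and $j=\edepth M$, and let $F$ be the minimal free resolution of $M$. If $\D$ is a maximal $M$-exact sequence, then $F\otimes T(\D)\simeq M/\D$. By (2) with $N=R$ and $i=0$, the ranks of $F\otimes T(\D)$ have order at most $c$. They dominate the ranks of $T(\D)$, so $j\le c$.

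We can therefore choose $\D$, of length $j$, to be both $M$-exact and $R$-exact. Indeed, by (1) a shorter sequence with both properties is maximal for neither module, and Corollary~\ref{cor:key}(2) extends it. Complete $\D$ to a maximal $R$-exact sequence $(\D,\D')$, so that $\D'$ has length $c-j$. The module $G=R/(\D,\D')$ has exact depth zero and minimal free resolution $T(\D,\D')$. We have
\[
M\otimes T(\D,\D')\simeq F\otimes G\simeq(M/\D)\otimes T(\D').
\]

The right-hand expression shows that $h_n(K\otimes F\otimes G)$ has order at most $c-j$. Part (2) with $Y=F$ and $N=G$ gives $\cx M\le c-j$. The middle expression shows that $h_n(K\otimes T(\D,\D')\otimes M)$ has order at most $\cx M$. Part (2) with $Y=T(\D,\D')$ and $N=M$ gives $c\le\cx M+j$.
\end{proof}

\section{A counterexample in characteristic zero}\label{sec:zero}

Our example has a linear resolution with varying coefficients, like those of \cite{GP}. We design the ring so that any periodic complex would force a certain commutator to be invertible. A classical trace argument rules this out in characteristic zero.

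Let $k$ be a field of characteristic different from $2$, and put
\[
Q=k[x_1,x_2,x_3,x_4]/(x_1^2+x_2^2,\ x_1x_4+x_2x_3,\ x_1x_2,\ x_2x_4,\ x_3^2,\ x_3x_4,\ x_4^2).
\]
The space $Q_2$ has basis $x_1^2,\,x_1x_3,\,x_1x_4$, and $Q_3=0$. Let $N=N_1\oplus N_2$ be the graded $Q$-module with $N_1=N_2=k^5$ on which $\sum\lambda_ix_i$ acts by the matrix
\[
\Theta(\lambda)=\begin{pmatrix}
0&\lambda_3&\lambda_3&-\lambda_2&-\lambda_1\\
\lambda_2&\lambda_1&0&0&0\\
\lambda_1&0&\lambda_2&0&0\\
\lambda_3&0&0&\lambda_1&0\\
\lambda_3&0&0&0&\lambda_2
\end{pmatrix}\colon N_1\to N_2.
\]
The trivial extension $R=Q\ltimes N$ is a standard graded algebra with Hilbert series $1+9t+8t^2$.

Given endomorphisms $\xi_1,\dots,\xi_4$ of a vector space $V$, the operator $\partial=\sum x_i\otimes\xi_i$ on $Q\otimes_kV$ has square zero if and only if
\begin{equation}\label{eq:rel}
\xi_1^2=\xi_2^2,\qquad\xi_1\xi_3+\xi_3\xi_1=0,\qquad\xi_1\xi_4+\xi_4\xi_1=\xi_2\xi_3+\xi_3\xi_2.
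\end{equation}
In that case $Q\otimes_kV$ is the complex $V\to V^4\to V^3$ whose maps are $(\xi_1,\dots,\xi_4)^T$ and
\[
J=\begin{pmatrix}\xi_1&-\xi_2&0&0\\ \xi_3&0&\xi_1&0\\ \xi_4&-\xi_3&-\xi_2&\xi_1\end{pmatrix}.
\]
Likewise $N\otimes_kV$ is the complex $\Theta(\xi)\colon V^5\to V^5$. Put
\[
\chi=\xi_1^2,\qquad\psi=\xi_1\xi_2+\xi_2\xi_1,\qquad u=\psi\xi_3-\xi_3\psi.
\]

\begin{lem}\label{lem:linear}
Assume \eqref{eq:rel}.
\begin{enumerate}
\item The operator $\chi$ commutes with $\xi_1,\xi_2,\xi_3$ and $u$, and $u=\chi\xi_4-\xi_4\chi$.
\item If $\chi$ is invertible, then $Q\otimes_kV$ is exact, and $N\otimes_kV$ is exact if and only if $u$ is invertible.
\item If $V$ is finite-dimensional and $J$ is surjective, then $\chi$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion follows from the first two relations. Put $\zeta=\xi_1\xi_4+\xi_4\xi_1$, so that $\chi\xi_4-\xi_4\chi=\xi_1\zeta-\zeta\xi_1$. Substituting $\zeta=\xi_2\xi_3+\xi_3\xi_2$ and using $\xi_1\xi_3=-\xi_3\xi_1$ gives $u$.

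(2) Here $\xi_1$ and $\xi_2$ are invertible, so the last three columns of $J$ form an invertible triangular matrix. Hence $Q\otimes_kV$ is exact. The Schur complement of the lower right $4\times4$ block of $\Theta(\xi)$ is
\[
\xi_2\xi_1^{-1}\xi_3+\xi_1\xi_2^{-1}\xi_3-\xi_3\xi_1^{-1}\xi_2-\xi_3\xi_2^{-1}\xi_1=\chi^{-1}u.
\]

(3) The operators $\xi_1,\xi_2,\xi_3$ act on $\bar V=V/\chi V$, where $\xi_1^2=\xi_2^2=0$, and the first two rows of $J$ define a surjection $\bar V^3\to\bar V^2$. Given $w\in\bar V$, solve $\xi_1v_1=\xi_2v_2$ and $\xi_3v_1+\xi_1v_3=w$. Then
\[
\xi_1w=-\xi_3\xi_1v_1\in\xi_3(\xi_1\bar V\cap\xi_2\bar V).
\]
Comparing dimensions gives $\xi_1\bar V\subseteq\xi_2\bar V$. The first row of $J$ now shows that $\bar V=\xi_2\bar V$, and so $\bar V=\xi_2^2\bar V=0$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $R=Q\ltimes N$ be as above.
\begin{enumerate}
\item The ring $R$ is Koszul, and the matrices
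\[
d_n=\begin{pmatrix}x_1+x_2&(-1)^n(x_3+2nx_4)\\(-1)^n(x_3-2nx_4)&x_1-x_2\end{pmatrix},\qquad n\in\Z,
\]
form an exact complex $\cdots\leftarrow R^2\xleftarrow{d_n}R^2\xleftarrow{d_{n+1}}R^2\leftarrow\cdots$.
\item If a $\nu\times\nu$ matrix is exact on $R$, then $\nu=0$ in $k$.
\end{enumerate}
In particular, if $k$ has characteristic zero, then $R$ has no nonzero periodic module and $\edepth R=0$, while the cokernel of $d_0$ has all Betti numbers equal to $2$.
\end{thm}

\begin{proof}
(1) Let $V=\bigoplus_{n\in\Z}V_n$ with $V_n=k^2$, and let $\xi_1,\dots,\xi_4\colon V_n\to V_{n-1}$ be
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
(-1)^n\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
2n(-1)^n\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The relations \eqref{eq:rel} hold: on $V_n$, both sides of the third are $2(-1)^n\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On $V_n$ the operator $\chi$ is given by the identity matrix and $u$ by $4(-1)^n\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so both are invertible. By Lemma~\ref{lem:linear}(2), the complex $R\otimes_kV$ is exact, and it is the complex in the statement.

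The ring $R$ is not Gorenstein, has $\m^3=0\neq\m^2$, and admits a nonzero minimal exact complex. By \cite[Theorem A]{CV}, the Poincar\'e series of $k$ is $1/((1-t)(1-8t))$. This is the reciprocal of the Hilbert series evaluated at $-t$, so $R$ is Koszul \cite{Lof}.

(2) Let $D$ be exact on $R^\nu=R\otimes_kV$, where $V=k^\nu$, and let $D'$ be its linear part. Since $\m^3=0$, we have $D'^2=D^2=0$. The submodule $\ker D=\operatorname{im}D$ has length $9\nu$ and contains $\m^2R^\nu$, which has length $8\nu$. So $D'\colon V\to R_1\otimes_kV$ is injective. Every element of $\m^2R^\nu$ is then the image of an element of $\m R^\nu$, so $D'\colon R_1\otimes_kV\to R_2\otimes_kV$ is surjective. Counting dimensions, we see that $D'$ is exact.

Write $D'\equiv\sum x_i\xi_i$ modulo $N$. Then \eqref{eq:rel} holds and $J$ is surjective. By Lemma~\ref{lem:linear}, the operator $\chi$ is invertible and the quotient complex $Q\otimes_kV$ is exact. Hence the subcomplex $N\otimes_kV$ is exact too. As $N^2=0$, its differential is $\Theta(\xi)$, so $u$ is invertible. Since $u$ commutes with $\chi$,
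\[
\nu=\tr\bigl(u^{-1}(\chi\xi_4-\xi_4\chi)\bigr)=\tr(\chi u^{-1}\xi_4)-\tr(u^{-1}\xi_4\chi)=0.
\]

Finally, a nonzero periodic module gives a matrix that is exact on $R$, by summing its minimal resolution over one period.
\end{proof}

\begin{rem}
In characteristic $p>2$ the complex in (1) has period $2p$, as Theorem~\ref{thm:main} would lead one to expect. By (2), every matrix that is exact on $R$ has size divisible by $p$. So the sizes of the matrices in Theorem~\ref{thm:main} cannot be bounded independently of the characteristic.
\end{rem}

\section{Applications of the formula}\label{sec:app}

In this section $R$ is virtually torsion-free, $k$ has positive characteristic, and $c=\edepth R$.

\begin{cor}\label{cor:models}
There are nonzero modules $P_1,\dots,P_c$, each isomorphic to its first syzygy, with the following properties. Write $P_S=\bigotimes_{i\in S}P_i$ for $S\subseteq\{1,\dots,c\}$.
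\begin{enumerate}
\item $\Tor_{>0}^R(P_S,P_i)=0$ whenever $i\notin S$, and $\cx P_S=|S|$.
\item The finite complexities of $R$-modules are exactly $0,1,\dots,c$.
\item If $|S|\ge2$, there is an ideal $J_S$ such that $\I^r_n(P_S)=J_S^{\,r}$ for all $r\geq1$ and $n\ge2r-1$. If $|S|=1$, then $\I^r_n(P_S)$ is independent of $n\geq 1$.
\end{enumerate}
\end{cor}

\begin{proof}
We choose matrices $D_1,\dots,D_c$ so that every subsequence $\D_S$ is $R$-exact. Suppose that $D_1,\dots,D_{i-1}$ have been chosen, with $i\le c$. By Theorem~\ref{thm:main}(1), none of their subsequences is maximal. By Corollary~\ref{cor:key}(2), there is a matrix $D_i$ that is exact on $R/\D_S$ for all $S\subseteq\{1,\dots,i-1\}$.

Put $P_i=R/D_i$. Then $T(\D_S)$ is the minimal free resolution of $P_S$, which proves (1). Part (2) follows from (1) and Theorem~\ref{thm:main}(3).

The case $|S|=1$ of (3) is clear. For $|S|\ge2$ we find a diagonal submatrix, as is done for Shamash resolutions in \cite[\S3.2]{BDS}. Renumber so that $S=\{1,\dots,d\}$, and let $J_S$ be generated by the entries of $D_1,\dots,D_d$. Clearly $\I^r_n(P_S)\subseteq J_S^{\,r}$. The module $T(\D_S)_n$ is a sum of blocks indexed by the $a\in\mathbb N^d$ with $|a|=n$. The differential maps block $a$ to the blocks $a-e_i$, by $\pm1\otimes D_i\otimes1$.

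For $0\le j<r$, let $w_j$ be an entry of $D_{i_j}$, and put $a_j=(n-1-2j,\,2j,\,0,\dots,0)$. Choose a row in block $a_j$ and a column in block $a_j+e_{i_j}$ that meet in $\pm w_j$. For $j\ne j'$, the vector $a_j+e_{i_j}-a_{j'}$ is not a standard basis vector. So the chosen rows and columns form a diagonal matrix, and $w_0\cdots w_{r-1}\in\I^r_n(P_S)$.
\end{proof}

Over a complete intersection, the support varieties of Tor-independent modules meet trivially, so the sum of their complexities is at most the codimension \cite{AB}. This inequality persists in our setting.

\begin{cor}
Let $M$ and $N$ be nonzero modules with $\Tor^R_n(M,N)=0$ for $n\gg0$. If $M$ has finite complexity, then $\cx M\le\edepth N$. If both have finite complexity, then
\[
\cx M+\cx N\le c.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(2) to the minimal free resolution of $M$, with $i=0$. Then apply Theorem~\ref{thm:main}(3) to $N$.
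\end{proof}

\end{document}
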